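\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Sharp local limit theorem and strong approximation for T-graphs}
\author{Claude}
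\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the speed of convergence in the quenched central limit theorem for the random walk on the T-graphs attached to lozenge tilings. For every non-degenerate graph we prove a local limit theorem with an explicit variance. We identify the order of its error, from above and from below, in terms of the rational approximations of the angles of the underlying triangle. This order is $t^{-1/2}$ exactly under a Diophantine condition of exponent two, and it can be arbitrarily slow otherwise. For almost every triangle, and for all periodic graphs, we couple the walk with a Brownian motion within distance $O(\log t)$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

T-graphs were introduced by Kenyon and Sheffield \cite{KS} to relate dimers to spanning trees. They are arrangements of segments in the plane, and they carry an oriented random walk whose position is a martingale. The graphs $T_{\lambda\Delta}$ that arise from lozenge tilings \cite{Ken} are quasi-periodic. They depend on a triangle $\Delta$ and on a number $\lambda$ of modulus one. Laslier \cite{Las} proved that for generic $\lambda$ the walk converges to an isotropic Brownian motion. His proof uses the ergodic theorem, and it gives neither a speed of convergence, nor the value of the variance, nor the exceptional values of $\lambda$.

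Recurrence and uniform crossing estimates were then proved in \cite{BLR}. Chelkak, Laslier and Russkikh \cite{CLR} developed a regularity theory for harmonic functions on general T-graphs. They also described the invariant measure and martingales for the reversed walk; see \cite{BaLR} for recent work on stationary measures. To our knowledge, neither a rate of convergence nor a local limit theorem was available for the walk. Such results are known for balanced walks in uniformly elliptic random environments on $\mathbb Z^d$ \cite{DG,GPT,GT}, and there is a quantitative theory of almost periodic homogenization, see for instance \cite{AGK}. These works do not cover T-graphs, where the walk can move in only one direction at each site and the rates are unbounded.

Here we find the exact order of convergence. Let $A_1,A_2$ be two angles of $\Delta$, and let $\delta_n$ be the distance from $n(A_1,A_2)/\pi$ to $\mathbb Z^2$. For every $\Delta$ and every $\lambda$ for which the walk is defined, the error in the local limit theorem has order
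\[
t^{-1/2}+\sup_{n\ge1,\ \delta_n\neq0}\frac{1}{n^2(1+t\delta_n^2)}
\]
(Theorem \ref{thm:local}). The variance is an elementary function of the sides of $\Delta$ when the graph is aperiodic. For almost every triangle we also obtain the invariance principle in its strongest form, namely a coupling with Brownian motion at the rate $\log t$ of Koml\'os, Major and Tusn\'ady \cite{KMT} (Theorem \ref{thm:strong}). This rate cannot be improved, and it fails for some triangles. We do not determine the exact set of triangles for which it holds, see Remark \ref{rem:gap}.

The proofs rest on two algebraic facts. The first is that the reversed walk is again a walk on a T-graph, which is an explicit form of the duality in \cite[Section 4]{CLR}. The second is that an explicit local map intertwines the walk with an operator with constant coefficients. Together they give precise two-scale expansions for both directions of time. The error at time $2t$ is then bounded by the square of the error at time $t$ plus an explicit term, and this recursion is started with Nash's method \cite{Nash}.

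In Section \ref{sec:construction} we construct the graphs, prove the two algebraic facts and state the main theorems. Section \ref{sec:local} proves the local limit theorem, and Section \ref{sec:lower} shows that its error term is sharp. Section \ref{sec:strong} is devoted to the coupling.

\section{T-graph construction}\label{sec:construction}

\subsection{Construction}

We describe the graph as a lattice plus an origami map, as in \cite{KLRR,CLR}.

\begin{notation}
Let $\Delta$ have angles $A_1,A_2,A_3$ and opposite sides of lengths $L_1,L_2,L_3$. A dilation of $\Delta$ only rescales space and time, so we take its vertices to be $-2u_1,-2u_2,-2u_3$ with $|u_j|=1$. We put
\[
U=u_1u_2u_3,\qquad \alpha_j=\prod_{k\ne j}(u_j-u_k)^{-1}.
\]
Let $\bbL$ be the lattice generated by the $u_j-u_k$, let $|\bbL|$ be its covolume, and let $\bbL^*=\{\xi:\xi\cdot\bbL\subset2\pi\mathbb Z\}$. Let $\cB$ be a coset of $\bbL$ and $\cV=\cB+u_1$. Then $\cV$ is the vertex set of a triangular lattice. Its black faces are the triples $\{b+u_j\}_j$ with $b\in\cB$, and its white faces are the triples $\{z-u_j\}_j$ with $z\in\cV+u_1$.
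\end{notation}

\begin{definition}
Let $\zeta:\cB\to\mathbb S^1$ satisfy $\zeta(b+u_j-u_k)=\zeta(b)u_k/u_j$. Define on $\cV$
\[
\omega(b+u_j)=\zeta(b)/u_j,\qquad \psi(v)=v+\omega(v).
\]
The T-graph $T$ is the image of the triangular lattice under $\psi$, extended linearly on edges.
\end{definition}

On the white face $z$, the number $\varpi=\omega(z-u_j)/u_j$ does not depend on $j$, and $\psi$ multiplies the edges by $1-\varpi$. In \cite{Las} this factor is $1+\lambda^2f^2$, where $f^2$ transforms like $\varpi$ under translations. So $T$ is a translate of $T_{\lambda\Delta}$, and choosing $\lambda^2$ amounts to choosing one value of $\zeta$. The graph is \emph{non-degenerate} if no white face collapses, that is, if $\omega$ never takes one of the values $u_j$. This excludes countably many $\lambda$, for which the walk of \cite{Las} is not defined. We assume non-degeneracy throughout, and then $\psi$ is a bijection onto the vertices of $T$ \cite[Section 2.3]{Las}.

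If $\eta^2=\zeta(b)$, then $\psi(b+u_j)=b+\eta s_j$ with $s_j=2\Re(\bar\eta u_j)$, and
\begin{equation}\label{eq:s}
s_j-s_k=\bar\eta\,(u_j-u_k)\Bigl(1-\frac{\zeta(b)}{u_ju_k}\Bigr)\neq0\qquad(j\ne k).
\end{equation}
Thus a black face is mapped to a segment. Its length
\begin{equation}\label{eq:W}
W=\frac12\sum_{j<k}|u_j-u_k|\,|\zeta-u_ju_k|
\end{equation}
is the width of $\Delta$ in the direction $\eta$, so it is bounded above and below. We write $v(b)$ for the vertex of $b$ that is mapped to the interior of the segment.

\subsection{Algebraic properties of T-graphs}

For a function $f$ on $\cV$, let $Df(b)$ be its second divided difference along the segment of $b$. By \eqref{eq:s}, the entries of $D$ are
\begin{equation}\label{eq:D}
D(b,b+u_j)=\prod_{k\ne j}\frac1{s_j-s_k}=\frac{U\omega}{\prod_{k\neq j}(u_j-u_k)(u_k-\omega)},\qquad\omega=\omega(b+u_j).
\end{equation}
Each row sums to zero and has one negative entry, located at $v(b)$.

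\begin{proposition}\label{prop:dual}
The transpose $D^\top$ is the matrix $D$ of the T-graph with faces $\cV$, vertices $\cB$ and
\[
u_j^*=-u_j,\qquad\zeta^*(v)=U/\omega(v),\qquad\omega^*(b)=-U/\zeta(b),\qquad\psi^*(b)=b+\omega^*(b).
\]
In particular each column of $D$ has one negative entry, so $b\mapsto v(b)$ is a bijection.
\end{proposition}

\begin{proof}
The defining relations of $\zeta^*$ and $\omega^*$ are immediate. Let $v=b+u_j$, $\omega=\omega(v)$ and $\{j,k,l\}=\{1,2,3\}$. Then $\omega^*(b)=-u_ku_l/\omega$, so
\[
U^*\omega^*=\frac{Uu_ku_l}\omega,\qquad (u_j^*-u_k^*)(u_k^*-\omega^*)=(u_j-u_k)\frac{u_k}\omega(\omega-u_l).
\]
Inserting this in \eqref{eq:D} for the dual data gives $D(b,v)$.
\end{proof}

\begin{notation}
Let $\ell_j(\omega)=\alpha_j\prod_{k\neq j}(\omega-u_k)$ be the Lagrange polynomials. For a function $h$ on the plane, put
\[
Jh(v)=\sum_j\frac{u_j}{\omega(v)}\ell_j(\omega(v))\,h(v+u_j),\qquad
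\cP h(z)=U\sum_{j,k}\alpha_j\alpha_ku_k\,h(z+u_j+u_k).
\]
Let $P(\xi)$ be the symbol defined by $\cP e^{i\xi\cdot z}=P(\xi)e^{i\xi\cdot z}$. Fix $\vartheta$ such that $e^{i\vartheta\cdot(u_j-u_k)}=u_j/u_k$, so that $\zeta(b)$ is a constant multiple of $e^{-i\vartheta\cdot b}$.
\end{notation}

\begin{proposition}\label{prop:J}
We have $DJh=\cP h$ on $\cB$. If $h$ is affine, then $Jh=h\circ\psi$. The Taylor expansion of $\cP$ is $\partial\bar\partial$ plus terms of order at least three. Finally, with $\delta(\xi)=\dist(\xi,\bbL^*+\{0,\pm\vartheta\})$,
\begin{equation}\label{eq:symbol}
|P(\xi)|\ge c\,\delta(\xi)^2,\qquad\delta(\xi)\,|\nabla P(\xi)|\le C|P(\xi)|.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:D}, the vertex $b+u_j$ contributes to the coefficient of $h(b+u_j+u_k)$ in $DJh(b)$ the amount
\[
U\alpha_j\alpha_k\,u_k\,\frac{\zeta-u_j^2}{\zeta-u_ju_k}.
\]
For $j=k$ this is $U\alpha_j^2u_j$. For $j\ne k$, adding the term with $j$ and $k$ exchanged gives $U\alpha_j\alpha_k(u_j+u_k)$. Hence $DJ=\cP$.

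The statement on affine functions follows from $\sum_j u_j^p\ell_j(\omega)=\omega^p$ for $p=0,1,2$. The Taylor expansion follows from $\sum\alpha_j=\sum\alpha_ju_j=0$, $\sum\alpha_ju_j^2=1$ and $\sum\alpha_j\bar u_j=1/U$.

We have $P=Uk_0k_1$, where $k_p(\xi)=\sum_j\alpha_ju_j^pe^{i\xi\cdot u_j}$. The $\alpha_j$ are the sides of a non-degenerate triangle, and $\bar\alpha_j=Uu_j\alpha_j$. A triangle is determined by its side lengths up to rotation and reflection. So $k_0$ vanishes exactly when $e^{i\xi\cdot u_j}$ is constant in $j$ or proportional to $u_j$, that is, on $\bbL^*+\{0,\vartheta\}$. Its real differential is invertible there, because two sides of a triangle are not parallel. Also $|k_1(\xi)|=|k_0(\xi+\vartheta)|$, and $0,\pm\vartheta$ are distinct modulo $\bbL^*$. Therefore $|k_0|,|k_1|\ge c\delta$. With $|\nabla P|\le C(|k_0|+|k_1|)$, this gives \eqref{eq:symbol}.
\end{proof}

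\subsection{The random walk and the main theorems}

\begin{definition}
Let $x$ be a vertex of $T$, and let $x^\pm$ be the ends of the segment that contains $x$ in its interior. The walk $X_t$ jumps from $x$ to $x^\pm$ at rate $1/|x^\pm-x|$.
\end{definition}

\begin{notation}
We identify $x=\psi(v(b))$ with $v(b)$ and with $b$, and we write $x^*=\psi^*(b)$. These four points are at bounded distance from each other. For a continuous function $a$ on the circle, $\bar a$ denotes the mean of $a(\zeta(b))$ over $\cB$. Put
\[
m=\frac1W,\qquad\sigma^2=\frac1{2\bar m},\qquad\mu(x)=\frac{|\bbL|\,m(b)}{\bar m},\qquad p_t(x,y)=\frac{\bbP_x(X_t=y)}{\mu(y)},
\]
and let $g_t(z)=(2\pi\sigma^2t)^{-1}e^{-|z|^2/2\sigma^2t}$. Let $\theta=(A_1,A_2)/\pi$, let $\delta_n$ be the distance from $n\theta$ to $\mathbb Z^2$ in the supremum norm, and let
\[
\eps(t)=t^{-1/2}+\sup_{n\ge1,\ \delta_n\ne0}\frac1{n^2(1+t\delta_n^2)}.
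\]
Since $u_j/u_k=e^{\pm2iA_l}$, we have $\delta_n\asymp\dist(n\vartheta,\bbL^*)$. The graph is periodic when $\theta\in\mathbb Q^2$. Unless stated otherwise, constants depend only on $\Delta$.
\end{notation}

The function $\eps$ decreases to $0$ and satisfies $\eps(t)\le2\eps(2t)$. We can now state our first result.

\begin{theorem}[Local limit theorem]\label{thm:local}
Let $\Delta$ be any triangle and let $T_{\lambda\Delta}$ be non-degenerate.
\begin{enumerate}[(i)]
\item For all $t\ge1$ and all vertices $x,y$,
\[
|p_t(x,y)-g_t(y-x)|\le C\,\frac{\eps(t)}t\,e^{-|y-x|/\sqrt t}.
\]
\item This order is exact. There is $c=c(\Delta,\lambda)>0$ such that, for all $t\ge1$,
\[
c\,\eps(t)\le\cE(t):=\sup_{s\ge t}\,\sup_x\sum_y\bigl|\bbP_x(X_s=y)-\mu(y)g_s(y-x)\bigr|\le C\eps(t).
\]
\item From every starting point, $(X_{nt}/\sqrt n)_{t\geq0}$ converges in law to $\sigma B$, where $B$ is a standard planar Brownian motion.
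\end{enumerate}
\end{theorem}

\begin{remark}
The error is $O(t^{-1/2})$ if and only if $\inf_{\delta_n\neq0}n^2\delta_n>0$. Indeed, use $1+t\delta_n^2\ge2\sqrt t\,\delta_n$ in one direction and take $t=\delta_n^{-2}$ in the other. Since $\eps(\delta_n^{-2})\ge1/(2n^2)$, no rate of convergence holds for all triangles.
\end{remark}

\begin{remark}
In the aperiodic case $\zeta$ equidistributes, and with $p=(L_1+L_2+L_3)/2$ we get
\[
\sigma^2=\frac\pi2\Biggl(\sum_{j=1}^3\frac1{L_j}\log\frac p{p-L_j}\Biggr)^{-1}.
\]
Indeed, the width equals $L_1\cos\varphi$ in the directions that make an angle $\varphi\in[A_3-\frac\pi2,\frac\pi2-A_2]$ with the first side. The integral of $1/\cos\varphi$ over this interval is $\log(\cot\frac{A_2}2\cot\frac{A_3}2)=\log\frac p{p-L_1}$.

In the periodic case $\bar m$ is a finite average and may depend on $\lambda$. For an equilateral triangle all segments have the same length $W$, which varies with $\lambda$, and $\sigma^2=W/2$. So the independence of $\lambda$ stated in \cite{Las} should be read as a statement about aperiodic graphs.
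\end{remark}

Our second result uses the condition
\begin{equation}\label{eq:dio}
\sum_{n\ge1,\ \delta_n\ne0}(n\delta_n)^{-2}<\infty .
\end{equation}
It holds for all periodic graphs. It also holds for almost every triangle, because $\sum_n(n\delta_n)^{-3/2}$ is an integrable function of $\theta$. It implies $\eps(t)\le Ct^{-1/2}$.

\begin{theorem}[Strong approximation]\label{thm:strong}
Assume \eqref{eq:dio}, let $T_{\lambda\Delta}$ be non-degenerate, and start the walk at any vertex $x$.
\begin{enumerate}[(i)]
\item For every $N\ge2$ there is a coupling of $X$ and $B$ such that, for all $u\ge0$,
\[
\bbP\Bigl(\sup_{t\le N}|X_t-x-\sigma B_t|\ge C\log N+u\Bigr)\le Ce^{-cu}.
\]
\item There is a coupling such that $|X_t-\sigma B_t|=O(\log t)$ almost surely.
\item For $t\geq1$ and every convex set $S$, we have $|\bbP(X_t-x\in S)-\bbP(\sigma B_t\in S)|\le Ct^{-1/2}$.
\end{enumerate}
\end{theorem}

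\begin{proposition}\label{prop:optimal}
Let $T_{\lambda\Delta}$ be any non-degenerate graph.
\begin{enumerate}[(i)]
\item In every coupling, almost surely $\sup_{t\le N}|X_t-\sigma B_t|\ge c\log N$ for all large $N$.
\item If the conclusion of Theorem \ref{thm:strong}(i) holds uniformly in $x$, then $\inf_{\delta_n\neq0}n^2\delta_n\log(1/\delta_n)>0$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:gap}
The logarithmic coupling therefore exists if $\delta_n\ge cn^{-\tau}$ for some $\tau<1$. It fails if $0<\delta_n\le n^{-\tau}$ infinitely often for some $\tau>2$. We leave the intermediate range open.
\end{remark}

\section{Local limit theorem}\label{sec:local}

\subsection{Preliminary estimates}

The generator of the walk and its adjoint in $\ell^2(\mu)$ are
\[
Gf(x)=W(b)\,Df(b),\qquad G^*f(x)=W(b)\,D^\top f(v(b)).
\]
By Proposition \ref{prop:dual}, $G^*$ is also a Markov generator. We write $\bbP^*$ for the law of the corresponding reversed walk. Below, $\|\cdot\|$ is the norm of $\ell^2(\mu)$, and $\nabla f$ denotes the differences of $f$ along the edges of the triangular lattice. Kernels on $T$ are multiplied by the rule $(f*f')(x,y)=\sum_zf(x,z)\mu(z)f'(z,y)$.

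\begin{lemma}\label{lem:basic}
Neither walk explodes, $\mu$ is invariant, and $p_t(x,y)=\bbP_y^*(X_t=x)/\mu(x)$. Both walks satisfy
\begin{equation}\label{eq:tail}
\bbP_x\Bigl(\sup_{s\le t}|X_s-x|\ge\rho\Bigr)\le Ce^{-c\min(\rho^2/t,\,\rho)}\qquad(t\geq1).
\end{equation}
For $t\ge1$ we have
\begin{equation}\label{eq:offdiag}
p_t(x,y)\le Ct^{-1}e^{-4|y-x|/\sqrt t}.
\end{equation}
For every $x$ and $t\geq1$ there is $s\in[t/2,t]$ with $\|p_s(x,\cdot)\|^2\le C/t$ and $\|\nabla p_s(x,\cdot)\|^2\le C/t^2$. The same holds for $p_s(\cdot,x)$.
\end{lemma}

\begin{proof}
A second divided difference is half an average of the second derivative. So for bounded $\kappa$ we have $Ge^{\kappa\cdot x}\le C|\kappa|^2e^{\kappa\cdot x}$, and likewise for $G^*$ and $e^{\kappa\cdot x^*}$. The resulting supermartingales give non-explosion, \eqref{eq:tail}, and
\begin{equation}\label{eq:crude}
\E_xe^{\kappa\cdot(X_t-x)}\le Ce^{C|\kappa|^2t}.
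\end{equation}
The duality holds for the walks killed outside a finite set, and it passes to the limit. It implies that $\mu$ is invariant.

Let $f_s$ be the kernel $p_s(x,\cdot)$ of the killed walk. Two edges of each black face carry a rate bounded below, and they control the third edge. Hence $\frac d{ds}\|f_s\|^2\le-c\|\nabla f_s\|^2$. Nash's inequality $\|f\|^4\le C\|\nabla f\|^2\|f\|_{\ell^1}^2$ gives $\|f_s\|^2\le C/s$, and then $\int_{t/2}^t\|\nabla f_s\|^2ds\le C/t$. Both bounds pass to the limit by Fatou's lemma, and both hold for the reversed walk. This proves the last assertion, and also $p_t\le C/t$.

Finally, in $p_t=p_{t/2}*p_{t/2}$ the middle point is at distance at least $|y-x|/2$ from $x$ or from $y$. Bound one factor by $C/t$ and the sum of the other by \eqref{eq:crude}. This gives \eqref{eq:offdiag}.
\end{proof}

The bound \eqref{eq:crude} also justifies Dynkin's formula when a function and its image under the generator grow at most exponentially.

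\begin{notation}
For $r\ge1$ let
\[
\eps_0(r)=r^{-2}+\sum_{n\ge1,\ \delta_n\ne0}\frac1{n^2(1+r^2\delta_n^2)}.
\]
Under \eqref{eq:dio} we have $\eps_0(r)\le Cr^{-2}$. Let $\cK$ be the class of functions on the circle with $|\hat a_n|\le C/(1+n^2)$. It contains the continuous piecewise smooth functions, and in particular $m$.
\end{notation}

\begin{lemma}\label{lem:arith}
For $t\ge1$ we have $\eps_0(\sqrt t)\le C\eps(t)$. Moreover, for every point $z_0$ of the plane,
\begin{equation}\label{eq:riemann}
\sum_z\mu(z)g_t(z-z_0)=1+O(\eps(t)).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear if $\theta\in\mathbb Q^2$, so suppose that $\theta\notin\mathbb Q^2$. Let $r=\sqrt t$ and $f(n)=n^{-2}/(1+r^2\delta_n^2)$. If $n\delta_n\ge1/4$, then $f(n)\le\min(n^{-2},16r^{-2})$, so these $n$ contribute $O(1/r)$.

Let now $n\delta_n<1/4$, and let $p\in\mathbb Z^2$ be nearest to $n\theta$. Call $n$ primitive if $\gcd(n,p_1,p_2)=1$. In general $n=jq$ with $q$ primitive and $\delta_n=j\delta_q$, so $f(n)\le f(q)/j^2$. It is thus enough to sum over primitive numbers.

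If $q<q'$ are primitive, then $1\le|q'p-qp'|_\infty\le q'\delta_q+q\delta_{q'}$. Hence $q'\ge3/(4\delta_q)\ge3q$. The primitive $q$ with $\delta_q\ge r^{-1/2}$ contribute $O(1/r)$. Among the others, the first contributes at most $\eps(t)$. The remaining ones exceed $\frac34\sqrt r$ and grow geometrically, so they contribute $O(1/r)$.

For \eqref{eq:riemann}, replace each vertex $z$ by its face $b$, which costs $O(t^{-1/2})$. Expand $m$ in Fourier series and use Poisson summation. The modes with $\delta_n=0$ give $1+O(e^{-ct})$, and the others give $O(\sum_{\delta_n\neq0}n^{-2}e^{-ct\delta_n^2})$.
\end{proof}

\subsection{Core of the proof}

The proof uses two statements whose proofs are postponed to Sections \ref{sec:corr} and \ref{sec:start}. For a smooth function $h$ on the plane, put
\[
[h]_{r,k}(x)=\max_{j\le k}\ r^j\sup_{|z-x|\le10}|\nabla^jh(z)|,\qquad[h]_r=[h]_{r,6}.
\]

\begin{proposition}\label{prop:corr}
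There is a real homogeneous operator $\cA_3$ of order three, with constant coefficients bounded by $C$, for which the following holds with $\cA=2\sigma^2\partial\bar\partial+\cA_3$. For each $r\ge1$ there is a real linear map $\cJ_r$, from smooth functions on the plane to functions on $T$, such that
\[
|\cJ_rh(x)-h(x)|\le C\eps_0(r)[h]_r(x),\qquad|G\cJ_rh(x)-\cA h(x)|\le C\eps_0(r)r^{-2}[h]_r(x).
\]
The same holds for $G^*$, with some $\cA^*=2\sigma^2\partial\bar\partial+\cA_3^*$, and with $h$ and $\cA^*h$ evaluated at $x^*$.
\end{proposition}

\begin{lemma}\label{lem:start}
As $t\to\infty$, we have $\sup_{\lambda,x,y}t\,|p_t(x,y)-g_t(y-x)|\to0$.
\end{lemma}

Define $\Lambda(\kappa)=\sigma^2|\kappa|^2/2+\Lambda_3(\kappa)$ by $\cA e^{\kappa\cdot z}=\Lambda(\kappa)e^{\kappa\cdot z}$, and define $\Lambda^*$ similarly. For small $\kappa$ and $r=1/|\kappa|$, the function $f=\cJ_re^{\kappa\cdot z}$ is comparable to $e^{\kappa\cdot x}$ and satisfies $Gf=(\Lambda(\kappa)+O(|\kappa|^2\eps_0(r)))f$. Hence
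\begin{equation}\label{eq:mgf}
\E_xe^{\kappa\cdot(X_t-x)}=\exp\Bigl(t\Lambda(\kappa)+O\bigl(1+t|\kappa|^2\eps_0(1/|\kappa|)\bigr)\Bigr),
\end{equation}
and likewise for the reversed walk.

Under \eqref{eq:dio} we have $\Lambda^*(-\kappa)=\Lambda(\kappa)$. Indeed, by duality, the sums of $\mu(x)\E_xe^{\kappa\cdot(X_t-x)}$ and of $\mu(x)\E^*_xe^{-\kappa\cdot(X_t-x)}$ over a disc of radius $R$ differ by $O_t(R)$. Letting $R\to\infty$ and then $t\to\infty$ in \eqref{eq:mgf} shows that the two cubic polynomials differ by $O(|\kappa|^4)$, so they are equal.

\begin{notation}
We work with an exponential tilt $\kappa$, which is needed only in Section \ref{sec:strong}. Fix a large $t_0$. Call $(t,\kappa)$ \emph{admissible} if $t\ge t_0$ and either $\kappa=0$, or \eqref{eq:dio} holds and $t|\kappa|^4\le1$. Put $\eps(t,\kappa)=\eps(t)+\sqrt t|\kappa|^2$ and
\begin{gather*}
p^\kappa_t(x,y)=e^{\kappa\cdot(y-x)-t\Lambda(\kappa)}p_t(x,y),\qquad g_t^\kappa(x,y)=g_t(y-x-\sigma^2t\kappa),\\
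w_t(x,y)=t^{-1}e^{-|y-x-\sigma^2t\kappa|/\sqrt t},\qquad\cN(t)=\sup_{x,y}\frac{|p_t^\kappa-g_t^\kappa|}{w_t}.
\end{gather*}
\end{notation}

The kernels $p_t^\kappa$ form a semigroup. The triangle inequality gives $w_t*w_t\le Cw_{2t}$. Completing the square and using \eqref{eq:riemann} gives, for $s,t\geq2$,
\begin{equation}\label{eq:gg}
g_s^\kappa*g_t^\kappa=g^\kappa_{s+t}\bigl(1+O(\eps(\min(s,t)))\bigr).
\end{equation}

\begin{lemma}\label{lem:smooth}
If $(t,\kappa)$ is admissible and $0\le s\le Kt$, then
\[
|p_s^\kappa*g_t^\kappa-g^\kappa_{s+t}|+|g_t^\kappa*p_s^\kappa-g^\kappa_{s+t}|\le C_K\,\eps(t,\kappa)\,w_{s+t}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$. Fix $x,y$, and let $S=s+t$ and $r=\min(\sqrt t,1/|\kappa|)$. For $0\le\tau\le s$ define
\begin{gather*}
e_\tau(z)=e^{\kappa\cdot(z-x)-\tau\Lambda(\kappa)},\qquad\gamma_\tau(z)=g_{S-\tau}\bigl(y-z-\sigma^2(S-\tau)\kappa\bigr),\qquad h_\tau=e_\tau\gamma_\tau,\\
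H_\tau(z)=e_\tau(z)\,t^{-1}\exp\bigl(-|y-z-\sigma^2(S-\tau)\kappa|/\sqrt S\bigr).
\end{gather*}
We must compare $\E_xh_s(X_s)=p^\kappa_s*g_t^\kappa(x,y)$ with $h_0(x)=g_S^\kappa(x,y)$. Gaussian derivative bounds give $[h_\tau]_r+r^2[\partial_\tau h_\tau]_r\le CH_\tau$. In $(\partial_\tau+\cA)h_\tau$ the terms of order two cancel, which leaves
\[
(\partial_\tau+\cA)h_\tau=e_\tau\bigl(\Lambda_3(\kappa+\nabla)-\Lambda_3(\kappa)\bigr)\gamma_\tau=O\bigl(|\kappa|^2t^{-1/2}+t^{-3/2}\bigr)H_\tau .
\]
Apply Dynkin's formula to $\cJ_rh_\tau(X_\tau)$. By Proposition \ref{prop:corr},
\[
|\E_xh_s(X_s)-h_0(x)|\le C\bigl(\eps_0(r)(1+t/r^2)+\sqrt t|\kappa|^2+t^{-1/2}\bigr)\sup_\tau\E_xH_\tau(X_\tau).
\]
The bracket is at most $C\eps(t,\kappa)$. For $\kappa=0$ this is Lemma \ref{lem:arith}. Otherwise use $\eps_0(r)\le Cr^{-2}$ and $t|\kappa|^4\le1$.

Let $Z=y-x-\sigma^2S\kappa$, and let $\nu$ be a vector of length $S^{-1/2}$ in the direction of $Z$. Then
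\[
H_\tau(z)\le Cw_S(x,y)\exp\bigl((\kappa+\nu)\cdot(z-x)-\tau\Lambda(\kappa)-\sigma^2\tau\,\kappa\cdot\nu\bigr).
\]
We have $\Lambda(\kappa+\nu)-\Lambda(\kappa)-\sigma^2\kappa\cdot\nu=O(1/S+|\kappa|^2/\sqrt S)=O(1/S)$. So \eqref{eq:mgf} gives $\E_xH_\tau(X_\tau)\le Cw_S(x,y)$, which proves the first estimate.

The second estimate is the first one for the reversed walk, with $(x,y,\kappa)$ replaced by $(y,x,-\kappa)$. Replacing a vertex $z$ by $z^*$ changes $h_\tau$ by $O(H_\tau/r)$, and $1/r\le C\eps(t,\kappa)$.
\end{proof}

\begin{proposition}\label{prop:tilted}
There are $t_1$ and $c_0>0$ such that $\cN(t)\le C\eps(t,\kappa)$ whenever $(t,\kappa)$ is admissible, $t\ge t_1$ and $\sqrt t|\kappa|^2\le c_0$.
\end{proposition}

\begin{proof}
Dropping the superscript $\kappa$, we have the identity
\[
p_{2t}-g_{2t}=(p_t-g_t)*(p_t-g_t)+(p_t*g_t-g_{2t})+(g_t*p_t-g_{2t})-(g_t*g_t-g_{2t}).
\]
With Lemma \ref{lem:smooth} and \eqref{eq:gg} it yields
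\begin{equation}\label{eq:recursion}
\cN(2t)\le C_1\cN(t)^2+C_1\eps(t,\kappa).
\end{equation}
Let $\rho=1/(8C_1)$. The geometric mean of the bounds in Lemma \ref{lem:start} and \eqref{eq:offdiag} gives
\[
|p_t(x,y)-g_t(y-x)|\le o(1)\,t^{-1}e^{-2|y-x|/\sqrt t}.
\]
Moreover $p^\kappa_t-g_t^\kappa=e^{\kappa\cdot(y-x)-t\Lambda(\kappa)}(p_t-g_t)+(e^{-t\Lambda_3(\kappa)}-1)g_t^\kappa$. So we can choose $t_1$ large, and then $c_0$ small, to ensure two things. First, $\cN\le\rho$ on $[t_1,2t_1]$ whenever $\sqrt{t_1}|\kappa|^2\le c_0$. Second, $C_1(\eps(t_1)+c_0)\le\rho/2$.

By \eqref{eq:recursion}, the bound $\cN\le\rho$ then persists under doubling as long as $\sqrt t|\kappa|^2\le c_0$. Since $\eps(t,\kappa)\le2\eps(2t,\kappa)$, it follows that
\[
\frac{\cN(2t)}{\eps(2t,\kappa)}\le\frac14\,\frac{\cN(t)}{\eps(t,\kappa)}+2C_1 .
\]
This ratio is bounded on $[t_1,2t_1]$, so it stays bounded.
\end{proof}

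\begin{proof}[Proof of Theorem \ref{thm:local}, except the lower bound]
Part (i) is Proposition \ref{prop:tilted} with $\kappa=0$ if $t\ge t_1$, and it follows from \eqref{eq:offdiag} if $t\le t_1$. Summing over $y$ gives the upper bound in (ii).

The measure $\mu$ has asymptotic density one, uniformly in space. So (i) shows that $(X_{nt}-x)/\sqrt n$ converges in law to $\sigma B_t$, uniformly in $x$. The Markov property gives convergence of the finite-dimensional laws, and \eqref{eq:tail} gives tightness. This proves (iii).
\end{proof}

\subsection{Correctors}\label{sec:corr}

In this section functions of $\zeta$ and derivatives of smooth functions are evaluated at the face $b$ under consideration. Error terms are evaluated at the corresponding vertex of $T$.

\begin{lemma}\label{lem:modes}
Let $a\in\cK$. There is a vector-valued $a'\in\cK$ with the following property. For $r\ge1$ and $F$ smooth, there is a function $\phi$ on $\cV$, linear in $F$, such that
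\[
|\phi|\le Cr^2\eps_0(r)[F]_{r,3},\qquad D\phi=(a-\bar a)F+a'\cdot\nabla F+O(\eps_0(r)[F]_{r,3}).
\]
\end{lemma}

\begin{proof}
We treat each mode $\hat a_n\zeta^n$ separately. The modes with $\delta_n=0$ add up to $\bar a$. Those with $\delta_{n-1}=0$ or $\delta_{n+1}=0$ add up to bounded multiples of $\zeta$ and $\bar\zeta$.

For any other mode, $\zeta^n$ is a constant multiple of $e^{i\xi\cdot b}$ with $\xi=-n\vartheta$, and $\delta=\delta(\xi)\asymp\min(\delta_{n-1},\delta_n,\delta_{n+1})>0$. If $r\delta<1$, we leave the mode in the error term. Suppose that $r\delta\ge1$, and let $P=P(\xi)$ and $V=-i\nabla P(\xi)$. Taylor's formula gives
\[
\cP(e^{i\xi\cdot z}F)=e^{i\xi\cdot z}\bigl(PF+V\cdot\nabla F+O(\sup|\nabla^2F|)\bigr).
\]
Put $\phi_n=J\bigl(e^{i\xi\cdot z}(F/P-V\cdot\nabla F/P^2)\bigr)$. By Proposition \ref{prop:J},
\[
|\phi_n|\le C\delta^{-2}[F]_{r,3},\qquad D\phi_n=e^{i\xi\cdot b}F+O\bigl((r\delta)^{-2}[F]_{r,3}\bigr).
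\]
Summing over these modes gives the stated bounds, since $\sum(1+n^2)^{-1}(1+r^2\delta^2)^{-1}\le C\eps_0(r)$.

It remains to treat $\zeta$; the mode $\bar\zeta$ follows by conjugation because $D$ is real. Let $e_1,e_2$ be the elementary symmetric functions of the $u_j$, and let $Q=\omega^{-1}\prod_j(\omega-u_j)$ on $\cV$. Put $y_j=\eta s_j=u_j+\zeta/u_j$. Using $u_j^2-e_1u_j=U/u_j-e_2$, we find
\[
Q(b+u_j)=y_j^2-(e_1+U\bar\zeta)y_j+2(e_2-\zeta).
\]
So on each segment $Q$ agrees with a quadratic polynomial in $s$ with leading coefficient $\zeta$. Expanding $F(b+\eta s)$ to first order gives
\[
D\bigl(Q\cdot(F\circ\psi)\bigr)=\zeta F+(\zeta\bar e_1-U\bar\zeta)(\zeta\partial F+\bar\partial F)+O(r^{-2}[F]_{r,3}).
\]
The middle term determines $a'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
For the forward walk, let $MF(b)=m(b)F(x)$. For the reversed walk we work on the dual graph of Proposition \ref{prop:dual}, and we let $MF(v(b))=m(b)F(x^*)$. In both cases we need $D\cJ_rh=M\cA h+O(\eps_0(r)r^{-2}[h]_r)$, where $D$ is the matrix of the graph in question.

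We first claim that in both cases
\begin{equation}\label{eq:mass}
MF=a_0F+a_1\cdot\nabla F+D\phi_F+O(r^{-2}[F]_{r,3}),
\end{equation}
with $a_0,a_1\in\cK$, $\bar a_0=\bar m$, and $\phi_F$ linear in $F$ with $|\phi_F|\le C[F]_{r,3}$. For the forward walk this is Taylor's formula with $\phi_F=0$. Indeed $x-b$ is $\eta$ times the median of the $s_j$, which is a continuous piecewise smooth function of $\zeta$.

For the reversed walk we return briefly to the notation of the original graph. Put
\[
n(b)=\sum_j|D(b,b+u_j)|\ge c,\qquad\chi_j(b)=\frac{|D(b,b+u_j)|}{n(b)}=\frac{|s_k-s_l|}{2W}.
\]
The weights $\chi_j$ sum to one, and they are continuous and piecewise smooth in $\zeta$. Let $v=v(b)$ and $b_j=v-u_j$. The only negative entry in the column $v$ is $D(b,v)=-n(b)/2$. Hence, for every function $f$ on $\cB$,
\[
f(b)=\sum_j\chi_j(b_j)f(b_j)-D^\top(f/n)(v).
\]
Take $f=m\cdot(F\circ\psi^*)$ and expand $F$ around $v$. This gives \eqref{eq:mass} with $a_0=\sum_j(\chi_jm)(b_j)$, whose mean is $\bar m$.

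Now take $F=2\sigma^2\partial\bar\partial h$, so that $\bar mF=\partial\bar\partial h$. Let $\phi_1$ be given by Lemma \ref{lem:modes} for $a_0$ and $F$. Proposition \ref{prop:J} and \eqref{eq:mass} give
\[
D(Jh+\phi_1+\phi_F)=MF+\sum_{|\beta|=3}a_\beta\,\partial^\beta h+O(\eps_0(r)r^{-2}[h]_r),
\]
with $a_\beta\in\cK$ independent of $r$. Set $\cA_3=\sum_\beta(\bar a_\beta/\bar m)\partial^\beta$. By \eqref{eq:mass} again,
\[
M\cA_3h-\sum_\beta a_\beta\,\partial^\beta h=\sum_\beta\Bigl(\frac{\bar a_\beta}{\bar m}a_0-a_\beta\Bigr)\partial^\beta h+D\phi_{\cA_3h}+O(r^{-4}[h]_r).
\]
The coefficients on the right have mean zero. So by Lemma \ref{lem:modes} the sum equals $D\phi_2+O(\eps_0(r)r^{-2}[h]_r)$ for some $\phi_2$. Let
\[
\cJ_rh=Jh+\phi_1+\phi_F+\phi_2+\phi_{\cA_3h}.
\]
The last four terms are $O(\eps_0(r)[h]_r)$, and $Jh=h\circ\psi+O(r^{-2}[h]_r)$. Taking real parts of $\cJ_r$ and $\cA_3$ finishes the proof.
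\end{proof}

\subsection{Starting the recursion}\label{sec:start}

\begin{proof}[Proof of Lemma \ref{lem:start}]
We use Lemma \ref{lem:smooth} with $\kappa=0$; its proof did not rely on the present lemma. All estimates are uniform in $\lambda,x,y$. Take $s\in[t/2,t]$ as in Lemma \ref{lem:basic}, let $f=p_s(x,\cdot)$, and fix $\rho\in(0,1)$. Translating $f$ by a lattice vector $z$ changes it by at most $C|z|\,\|\nabla f\|$ in norm. With \eqref{eq:riemann} this gives
\[
\|f-f*g_{\rho t}\|\le C\sqrt{\rho t}\,\|\nabla f\|+C\eps(\rho t)\|f\|\le(C\sqrt\rho+o(1))\,t^{-1/2}.
\]
By Lemma \ref{lem:smooth}, $\|f*g_{\rho t}-g_{s+\rho t}(x,\cdot)\|=o(t^{-1/2})$. Also $\|g_{s+\rho t}(x,\cdot)-g_s(x,\cdot)\|\le C\rho t^{-1/2}$. Since $\rho$ is arbitrary,
\[
\|p_s(x,\cdot)-g_s(x,\cdot)\|=o(t^{-1/2}).
\]
In the same way, $\|p_{s'}(\cdot,y)-g_{s'}(\cdot,y)\|=o(t^{-1/2})$ for some $s'\in[t/2,t]$. The semigroup contracts $\ell^2(\mu)$, so
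\[
p_{2t}(x,y)=g_s*p_{2t-s-s'}*g_{s'}(x,y)+o(1/t).
\]
By Lemma \ref{lem:smooth} and \eqref{eq:gg}, the right side is $g_{2t}(y-x)+o(1/t)$.
\end{proof}

\begin{remark}
The arithmetic term in $\eps$ comes only from the clock. In \cite{CLR} the rates are divided by $W$, so that $|X_t|^2-t$ is a martingale. Then $m$ is replaced by $1$ and $\sigma^2=1/2$. Proposition \ref{prop:corr} holds with $\cJ_r=J$, $\cA_3=0$ and $1/r$ in place of $\eps_0(r)$. The proof above then gives Theorem \ref{thm:local}(i) with $t^{-1/2}$ in place of $\eps(t)$, for every triangle.
\end{remark}

\section{Identification of the error}\label{sec:lower}

We prove the lower bound in Theorem \ref{thm:local}(ii), treating the two terms of $\eps$ in turn. Constants may now depend on $\lambda$. Since $\cE$ is non-increasing, we may assume that $t$ is large.

\begin{lemma}\label{lem:lower1}
We have $\cE(t)\ge ct^{-1/2}$.
\end{lemma}

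\begin{proof}
From a vertex $y_0$, the reversed walk jumps along the two segments that end at $y_0$. They are not parallel, since their values of $\zeta$ differ. So the drift $d$ of the reversed walk at $y_0$ is not zero.

The rates and the drift are functions of $\omega$, continuous at $\omega(y_0)$. The set of vertices where $\omega$ is close to $\omega(y_0)$ is relatively dense. On this set the reversed rates are bounded and the drift is within $|d|/10$ of $d$. Let $Y$ be its intersection with the disc of radius $\sqrt t/10$ around $x-\sqrt t\,d/|d|$. Then $|Y|\asymp t$, and for $y\in Y$ and $s\in[t,2t]$ Taylor's formula gives $G^*g_s(\cdot-x)(y)\ge ct^{-3/2}$.

Sum the equation $\partial_sp_s(x,y)=G^*p_s(x,\cdot)(y)$ over $y\in Y$ and integrate over $[t,2t]$. The left side is $O(1)$, and the right side is at least $c\sqrt t-Ct\,\cE(t)$.
\end{proof}

In the periodic case $\eps(t)\asymp t^{-1/2}$, so we are done. Assume that the graph is aperiodic. By \eqref{eq:W}, the derivative of $m$ has a negative jump at each of the three points $u_ju_k$. Two integrations by parts give
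\[
\hat m_n=n^{-2}\sum_{j<k}\beta_{jk}(u_ju_k)^{-n}+O(n^{-3}),\qquad\beta_{jk}>0.
\]
If $\delta_n$ is small, then $n$ is large and the three terms are almost aligned. So there is $\delta_*>0$ such that
\begin{equation}\label{eq:mhat}
|\hat m_n|\ge cn^{-2}\quad\text{whenever }\delta_n\le\delta_*.
\end{equation}
The indices with $\delta_n>\delta_*$ contribute $O(1/t)$ to $\eps(t)$. The next lemma therefore completes the proof of Theorem \ref{thm:local}.

\begin{lemma}
If $\delta_n\le\delta_*$, then $\cE(t)\ge c\,n^{-2}/(1+t\delta_n^2)$.
\end{lemma}

\begin{proof}
Choose $\xi\in n\vartheta+\bbL^*$ with $|\xi|\asymp\delta_n$. The mean of $m(b)e^{i\xi\cdot b}$ over $\cB$ is a number $m'$ with $|m'|=|\hat m_n|$, and the mean of $e^{i\xi\cdot b}$ is zero. Take $\nu$ with $|\nu|=t^{-1/2}$, and let $k=\xi+\nu$ and $\phi=Je^{ik\cdot z}$. By Proposition \ref{prop:J},
\[
\phi(v(b))=e^{ik\cdot b}+O(|k|),\qquad D\phi(b)=P(k)e^{ik\cdot b},\qquad|P(k)|\le C|k|^2.
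\]
Start the walk at the vertex of the face $b_0$. For $s\in[t,2t]$, the definition of $\cE$ and Lemma \ref{lem:lower1} give
\begin{align*}
\E\,\phi(X_s)&=\frac{|\bbL|}{\bar m}\sum_bm(b)\,g_s(b-b_0)\,e^{ik\cdot b}+O(\cE(t)+|\xi|),\\
\frac d{ds}\E\,\phi(X_s)&=P(k)\Bigl(\frac{|\bbL|}{\bar m}\sum_bg_s(b-b_0)\,e^{ik\cdot b}+O(\cE(t))\Bigr).
\end{align*}
Multiply both lines by $e^{-i\nu\cdot b_0}$ and average over $b_0$ in a disc whose radius tends to infinity. The main term of the first line tends to $(m'/\bar m)e^{-\sigma^2s/2t}+O(t^{-1/2})$. The main term of the second line tends to zero. Comparing $s=t$ with $s=2t$, we get
\[
|\hat m_n|\le C(1+t|\xi|^2)\,\cE(t)+C|\xi|.
\]
Finally $|\xi|\le(1+t|\xi|^2)t^{-1/2}$, so \eqref{eq:mhat} and Lemma \ref{lem:lower1} conclude the proof.
\end{proof}

\section{Strong approximation}\label{sec:strong}

We assume \eqref{eq:dio}, except in Section \ref{sec:opt}. We follow the dyadic scheme of \cite{KMT}, so the main task is to couple the midpoint of a bridge of the walk with a Gaussian vector.

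\subsection{Moderate deviations}

\begin{proposition}\label{prop:cramer}
There is $c_1>0$ such that, for $t$ large, $|y-x|\le c_1t$ and $\kappa=(y-x)/\sigma^2t$,
\[
\log\frac{p_t(x,y)}{g_t(y-x)}=t\Lambda_3(\kappa)+O\bigl(t^{-1/2}+\sqrt t|\kappa|^2+t|\kappa|^4\bigr).
\]
\end{proposition}

\begin{proof}
The left side equals $t\Lambda_3(\kappa)+\log(p_t^\kappa(x,y)/g_t(0))$. Fix a small $c'\le c_0$. If $\sqrt t|\kappa|^2\le c'$, the claim is Proposition \ref{prop:tilted}.

Otherwise let $n=\lceil t|\kappa|^4/c'^2\rceil$ and $s=t/n$. Then $\sqrt s|\kappa|^2\le c'$, and $s$ is large if $c_1$ is small. By Proposition \ref{prop:tilted} we have $p_s^\kappa\le Cw_s$ everywhere, and $p_s^\kappa(x',y')\ge c/s$ when $|y'-x'-\sigma^2s\kappa|\le2\sqrt s$. Write $p_t^\kappa$ as the $n$-fold product of $p_s^\kappa$. The upper bound gives $tp_t^\kappa\le C^n$. Restricting the $i$-th intermediate point to the disc of radius $\sqrt s$ around $x+\sigma^2is\kappa$ gives $tp_t^\kappa(x,y)\ge c^n$. Since $n\le Ct|\kappa|^4$, the claim follows.
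\end{proof}

\subsection{Two coupling lemmas}

The first lemma spreads $\mu$ into Lebesgue measure, by Moser's flow argument \cite{Mos}.

\begin{lemma}\label{lem:spread}
There are probability densities $\rho_x$, $x\in T$, supported within distance $C$ of $x$, such that $\sum_x\mu(x)\rho_x=1$ on the plane.
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be a basis of $\bbL$. If $\delta_n\ne0$, then $|1-e^{in\vartheta\cdot f_i}|\ge c\delta_n$ for some $i$. By \eqref{eq:dio} and the Cauchy--Schwarz inequality, $\sum_{\delta_n\neq0}|\hat m_n|/\delta_n<\infty$. Hence $m(b)-\bar m=\sum_i(V_i(b)-V_i(b-f_i))$ for some bounded real functions $V_i$.

Take $\varphi\ge0$ smooth and compactly supported with $\sum_b\varphi(z-b)=1$, and let
\[
F(z)=\sum_b\mu(b)\varphi(z-b)/|\bbL|.
\]
Then $c\le F\le C$. Since $\varphi(z)-\varphi(z-f)$ is the divergence of $f\int_0^1\varphi(z-sf)\,ds$, we have $F-1=\operatorname{div}V$ for a vector field $V$ that is bounded with all its derivatives. The flow of $V/((1-s)F+s)$, for $0\le s\le1$, carries $F\,dz$ to $dz$ and moves points by at most $C$. Let $\rho_x$ be the image of $\varphi(\cdot-b)/|\bbL|$ under this flow.
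\end{proof}

Given a random vertex $Y$, we write $\tilde Y$ for a point drawn from $\rho_Y$. Thus $|\tilde Y-Y|\le C$.

\begin{proof}[Proof of Theorem \ref{thm:strong}(iii)]
By Theorem \ref{thm:local}(i), the density of $\tilde X_t-x$ is $g_t(z)+O(t^{-3/2}e^{-|z|/\sqrt t})$. The $C$-neighbourhood of the boundary of a convex set has $g_t$-measure $O(t^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $K\ge1$ and $0<\tau\le a$. Let $Z$ be a random point of the plane. Suppose that on $\{|z|\le1/(K\tau)\}$ its law has a density $f$ with respect to the standard Gaussian measure, with
\[
|\log f(z)|\le K(a+a^2+a|z|+\tau|z|^3).
\]
Then $Z$ can be coupled with a standard Gaussian vector $Z'$ so that, almost surely,
\[
|Z-Z'|\le C_K\bigl(a+\tau|Z|^2+\tau|Z'|^2\bigr).
\]
\end{lemma}

\begin{proof}
Constants depend on $K$. Let $R=c_K/\tau$ with $c_K$ small. Since $|z|\le1/\tau+\tau|z|^2$, the conclusion is automatic when $|Z|\ge R/2$, and also when $a\ge c'R$ for a fixed small $c'$. So we assume $a\le c'R$, which forces $R$ to be large.

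By Jensen's inequality, $\bbP(|Z|\le R)\ge e^{-C(a+a^2)}$. On the complement of this event we take an independent $Z'$. Conditioning on the event changes $\log f$ by $O(a+a^2)$, so we may assume that $|Z|\le R$.

For an angle $\varphi$ let $\Theta_\varphi(r)=\int_r^Rf(se^{i\varphi})e^{-s^2/2}s\,ds$. We claim that
\begin{equation}\label{eq:ray}
\bigl|\log\Theta_\varphi(r)+r^2/2\bigr|\le C(a+a^2+ar)+4K\tau r^3\qquad(r\le R/2).
\end{equation}
Substitute $s^2=r^2+2E$, so that $s\le r+\sqrt{2E}$ and $s^3\le4r^3+4(2E)^{3/2}$. On the range of integration $4K\tau(2E)^{3/2}\le E/2$. Hence the integral of $\exp(-E+Ka\sqrt{2E}+4K\tau(2E)^{3/2})$ is at most $e^{C(a+a^2)}$, which gives the upper bound. The lower bound is Jensen's inequality on $0\le E\le3R^2/8$.

Let $r_0=C_0(1+a)$, with $C_0$ large enough that \eqref{eq:ray} gives $\Theta_\varphi(r_0)\le1/2$. If $c'$ is small, then $r_0\le R/2$. Send each point $re^{i\varphi}$ with $r\ge r_0$ to $r'e^{i\varphi}$, where $e^{-r'^2/2}=\Theta_\varphi(r)$. This carries the law of $Z$ on $\{r\ge r_0\}$ to the Gaussian measure on a set $\{r'\ge r_0'(\varphi)\}$. For $r\le R/2$, \eqref{eq:ray} gives
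\[
|r'-r|\le|r'^2-r^2|/r\le C(a+\tau r^2).
\]

The remaining parts of the two measures have the same mass and lie in a disc of radius $C(1+a)$. If $a$ exceeds a small constant, any coupling of them will do. Otherwise $r_0$ is bounded and $r_0'(\varphi)=r_0+O(a)$. Both angular densities are then $(1+O(a))(1-e^{-r_0^2/2})/2\pi$. On their supports, both conditional distribution functions of the radius are $(1+O(a))(1-e^{-r^2/2})/(1-e^{-r_0^2/2})$. Couple the angles by monotone rearrangement, and then the radii given the angles. Each of them moves by $O(a)$.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $t\ge1$ and condition the walk on $X_0=x$ and $X_{2t}=y$. Then $Y=X_t-(x+y)/2$ can be coupled with a vector $Y'$ of density $g_{t/2}$ so that, almost surely,
\[
|Y-Y'|\le C\Bigl(1+\frac{|y-x|^2+|Y|^2+|Y'|^2}t\Bigr).
\]
Likewise, without conditioning, $Y=X_t-x$ can be coupled with $Y'$ of density $g_t$ so that $|Y-Y'|\le C(1+(|Y|^2+|Y'|^2)/t)$.
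\end{lemma}

\begin{proof}
If $t$ is bounded or $|y-x|\ge c_1t$, any coupling works, because $|Y|\le t+|Y|^2/t$. Otherwise put $\tau=t^{-1/2}$, $d=\tau|y-x|$ and $a=\tau(1+d^2)$, and let
\[
Z=\frac{\tilde X_t-(x+y)/2}{\sigma\sqrt{t/2}}.
\]
By Lemma \ref{lem:spread}, the density of $\tilde X_t$ at a point is an average of $p_t(x,x')p_t(x',y)/p_{2t}(x,y)$ over vertices $x'$ within distance $C$. The same ratio for $g$ is $g_{t/2}(x'-(x+y)/2)$.

At a value $z$ of $Z$ with $|z|\le c/\tau$, apply Proposition \ref{prop:cramer} to the three kernels. The tilts are $\kappa\pm\kappa'$ and $\kappa$, with $|\kappa|\le C\tau d$ and $|\kappa'|\le C\tau(1+|z|)$. Since $\Lambda_3$ is a cubic form,
\[
\Lambda_3(\kappa+\kappa')+\Lambda_3(\kappa-\kappa')-2\Lambda_3(\kappa)=O(|\kappa||\kappa'|^2).
\]
So the density $f$ of $Z$ with respect to the Gaussian measure satisfies
\[
|\log f(z)|\le C\bigl(\tau d|z|^2+\tau(1+d^2+|z|^2)+\tau^2(d^4+|z|^4)\bigr)\le C(a+a^2+a|z|+\tau|z|^3),
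\]
where we used $2d|z|^2\le d^2|z|+|z|^3$. Apply Lemma \ref{lem:couple} and rescale. Without conditioning, Proposition \ref{prop:cramer} gives the same bound with $a=\tau$.
\end{proof}

\subsection{Dyadic construction}

\begin{proof}[Proof of Theorem \ref{thm:strong}(i) and (ii)]
We may assume that $N$ is a power of two. First couple $X_N-x$ with $\sigma B_N$. Then go through the dyadic intervals of $[0,N]$ of length at least two, from the longest to the shortest. In each of them, use Lemma \ref{lem:bridge} to couple the displacements of the midpoints of $X$ and of $\sigma B$ from their chords. Each Gaussian vector has a fixed law given all earlier choices, so this is L\'evy's construction of $B$. The Markov property shows that $X$ has the right law. Fill in the unit intervals with independent bridges.

For an interval $I$, let $X(I)$ and $B(I)$ be the increments over $I$, and let
\[
S(I)=\frac{|X(I)|^2+|B(I)|^2}{|I|}.
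\]
Fix a power of two $L\le N$. Let $\Omega$ be the event that $X$ and $B$ oscillate by at most $L$ on every dyadic interval of length $L$. By \eqref{eq:tail}, $\bbP(\Omega^c)\le CNe^{-cL}$.

Let $I_0$ be such an interval. Let $I_0\subset I_1\subset\dots\subset I_k=[0,N]$ be its dyadic ancestors, and put $I_j'=I_{j+1}\setminus I_j$. The value of $X-x-\sigma B$ at a midpoint is the average of its values at the two ends, plus the error in Lemma \ref{lem:bridge}. Hence, on $\Omega$,
\[
\sup_{t\in I_0}|X_t-x-\sigma B_t|\le C\Bigl(L+\log N+\sum_{j\le k}S(I_j)+\sum_{j<k}S(I_j')\Bigr).
\]
The triangle inequality gives $S(I_j)^{1/2}\le2^{-j/2}S(I_0)^{1/2}+\sum_{i<j}2^{(i-j)/2}S(I_i')^{1/2}$. By Young's convolution inequality, both sums above are therefore at most $C\Sigma$, where $\Sigma=S(I_0)+\sum_jS(I_j')$.

The intervals in $\Sigma$ are disjoint, and on $\Omega$ each of them satisfies $|X(I)|\le|I|$. By \eqref{eq:tail}, for $c$ small,
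\[
\sup_x\E_x\bigl[e^{c|X_t-x|^2/t};\,|X_t-x|\le t\bigr]\le C.
\]
Separate $X$ from $B$ by the Cauchy--Schwarz inequality, and use the Markov property of each. This gives $\E[e^{c\Sigma};\Omega]\le C^{k+1}$ for a smaller $c$. A union bound over $I_0$ now yields
\[
\bbP\Bigl(\sup_{t\le N}|X_t-x-\sigma B_t|\ge C(\log N+L)\Bigr)\le N^Ce^{-cL}.
\]
For $L>N$ this bound follows directly from \eqref{eq:tail}. Choosing $L$ of order $C'\log N+u$, with $C'$ large, proves (i).

For (ii), use (i) on consecutive time intervals of lengths $2^{2^n}$, restarting each time from the current vertex. By the Borel--Cantelli lemma, the error made on the $n$-th interval is almost surely $O(2^n)$. The sum of the first $n$ errors is then $O(2^n)$ as well, and $\log t\asymp2^n$ on the $n$-th interval.
\end{proof}

\subsection{Optimality}\label{sec:opt}

The first part of Proposition \ref{prop:optimal} is an argument of Erd\H os--R\'enyi type \cite{ER}: in short time windows the walk sometimes moves much further than Brownian motion ever does.

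\begin{proof}[Proof of Proposition \ref{prop:optimal}(i)]
Fix a vertex $x$, and let $H=\{z:\Re(z-x)\ge1\}$. By Theorem \ref{thm:local}(i) at a fixed large time, and by \eqref{eq:tail}, some oriented path goes from $x$ to $H$ inside a disc of radius $C$. We may take it to have at most $C$ steps. Let $S$ be the hitting time of $H$, let $h\in(0,1)$, and put $f(z)=\E_ze^{-S/h}$. Then $f=1$ on $H$ and $Gf=f/h$ outside $H$.

We claim that $f(z)\ge ch^3f(z')$ for every oriented edge $z\to z'$. The equation at $z$ gives $f(z)\ge chf(z')$, unless the other edge leaving $z$ is very short. In that case this other edge is a side of a small white face. Each side of this face is too short to be a whole segment, so it is an oriented edge. No vertex has two very short outgoing edges, so the sides form a cycle $z=z_1\to z_2\to z_3\to z_1$, with comparable lengths $d_i$. Thus $f(z)\ge(ch)^2\max_if(z_i)$, which settles the case where some $z_i$ is in $H$. If none is, multiply the equation at $z_i$ by $d_i$ and sum over $i$. The terms coming from the short edges cancel, and we get $\max_if(z_i)\ge chf(z')$. The claim follows.

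Hence $f(x)\ge h^{C_2}$ for small $h$, uniformly in $x$. By the strong Markov property, the time $S_n$ needed to increase $\Re X$ by $n$ satisfies $\E e^{-S_n/h}\ge h^{C_2n}$. Therefore
\[
\bbP\bigl(S_n\le2C_2nh\log(1/h)\bigr)\ge h^{C_2n}/2 .
\]
Take $n=\lfloor\log N/(2C_2\log(1/h))\rfloor$. In each time window of length $h\log N$, the walk moves by $n$ with conditional probability at least $N^{-1/2}/2$. So almost surely, for all large $N$, this happens in some window of $[0,N]$. In all these windows $\sigma B$ oscillates by at most $C\sqrt h\log N$, almost surely for large $N$. For $h$ small, this is less than $n/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:optimal}(ii)]
We may assume that the graph is aperiodic and that $\delta_n$ is small. Take $\xi\in n\vartheta+\bbL^*$ with $|\xi|\asymp\delta_n$, and let $t=|\xi|^{-2}$. The assumed coupling gives
\[
\bigl|\E_xe^{i\xi\cdot X_t}-e^{-\sigma^2/2}e^{i\xi\cdot x}\bigr|\le C|\xi|\log t .
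\]
Average over $x$ with weight $\mu$ in a disc whose radius tends to infinity. Since $\mu$ is invariant, $\E_xe^{i\xi\cdot X_t}$ and $e^{i\xi\cdot x}$ have the same mean, and its modulus is $|\hat m_n|/\bar m+O(|\xi|)$. Hence $|\hat m_n|\le C\delta_n\log(1/\delta_n)$, and \eqref{eq:mhat} concludes the proof.
\end{proof}

\begin{thebibliography}{KLRR}

\bibitem[AGK]{AGK} S. Armstrong, A. Gloria and T. Kuusi, \emph{Bounded correctors in almost periodic homogenization}, arXiv:1509.08390.

\bibitem[BaLR]{BaLR} M. Basok, B. Laslier and M. Russkikh, \emph{T-embeddings as stationary measures on T-graphs}, arXiv:2610.24180.

\bibitem[BLR]{BLR} N. Berestycki, B. Laslier and G. Ray, \emph{A note on dimers and T-graphs}, arXiv:1610.07994.

\bibitem[CLR]{CLR} D. Chelkak, B. Laslier and M. Russkikh, \emph{Dimer model and holomorphic functions on t-embeddings of planar graphs}, Proc. London Math. Soc. 126 (2023).

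\bibitem[DG]{DG} J.-D. Deuschel and X. Guo, \emph{Quenched local central limit theorem for random walks in a time-dependent balanced random environment}, arXiv:1710.05508.

\bibitem[ER]{ER} P. Erd\H os and A. R\'enyi, \emph{On a new law of large numbers}, J. Analyse Math. 23 (1970).

\bibitem[GPT]{GPT} X. Guo, J. Peterson and H. V. Tran, \emph{Quantitative homogenization in a balanced random environment}, arXiv:1903.12151.

\bibitem[GT]{GT} X. Guo and H. V. Tran, \emph{Optimal convergence rates in stochastic homogenization in a balanced random environment}, arXiv:2301.01267.

\bibitem[Ken]{Ken} R. Kenyon, \emph{Height fluctuations in the honeycomb dimer model}, Comm. Math. Phys. 281 (2008).

\bibitem[KLRR]{KLRR} R. Kenyon, W. Y. Lam, S. Ramassamy and M. Russkikh, \emph{Dimers and circle patterns}, arXiv:1810.05616.

\bibitem[KS]{KS} R. Kenyon and S. Sheffield, \emph{Dimers, tilings and trees}, J. Combin. Theory Ser. B 92 (2004).

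\bibitem[KMT]{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's and the sample DF. I}, Z. Wahrsch. Verw. Gebiete 32 (1975).

\bibitem[Las]{Las} B. Laslier, \emph{Central limit theorem for T-graphs}, arXiv:1312.3177.

\bibitem[Mos]{Mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).

\bibitem[Nash]{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).

\end{thebibliography}

\end{document}
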